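# Rényi entropy and $C_T$ for conformal $p$-forms of every order on even spheres

Claude

*Autonomous unpublished manuscript*

The Rényi entropy and the central charge, $C_T$, are found in closed form for the conformal $p$-form fields of Branson and Gover, with or without gauge symmetry, for every form degree, admissible derivative order and even dimension.

The central charge is calculated twice, from the Rényi entropy and from the Weyl anomaly on smooth manifolds. The second route needs the Weyl-squared term of every heat-kernel coefficient for forms on an Einstein space, which is derived. The agreement proves Perlmutter's relation for these mostly non-unitary theories.

The extremum, shift and Casimir properties that Dowker observed case by case for second-order fields are also proved in all even dimensions.

## 1. Introduction

I extend Dowker's calculation, [1], of the $p$-form Rényi entropy on a conically deformed even sphere. He proceeded form by form and dimension by dimension, for second-order propagation, and recovered the values of $C_T$ given by Buchel *et al*, [2].

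The fields here are propagated by the conformally covariant operators of Branson and Gover, [3], of order $2k$, in even dimension $d\ge4$. When $2k=d-2p$ the field is *critical* and has a gauge symmetry. I show that then

$$
C_T=(-1)^{k-1}\,(p+1)(d-p)\,\frac{d}{2(d-1)}\binom{d}{d/2-1}, \tag{1}
$$

and that otherwise

$$
C_T=(-1)^{k-1}\binom dp\,\frac{d}{d-1}\,\frac{k\,(d/2-k)!\,(d/2+k)!}{(d/2-1)!\,(d/2+1)!}. \tag{2}
$$

Some lines of these two families are known. Formula (1) is that of [2] for $k=1$ and that of Osborn and Stergiou, [4], for $k=2$. For $p=1$ it was inferred from large-$N$ QED in [5]. Formula (2) is in [4] for $k=1$, and for $p=0$ it is the GJMS scalar value, [4,6]. I have not found (1) for $p\ge2$, $k\ge3$, or (2) for $p\ge1$, $k\ge2$, in the literature.

Dowker later placed the Branson–Gover operators on the deformed sphere, [7]. He used a different ghost sum and stopped at the first derivative of the free energy, so $C_T$ was not reached. David and Mukherjee, [8], proposed a bulk–edge form for the coexact determinant by extrapolating from $p=1$. The spectral identity behind that proposal is derived in section 4.

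Perlmutter's relation, [9], between $C_T$ and the Rényi entropy has been applied to higher-derivative fields and tested on examples, [6,10]. I do not assume it. Instead, sections 8 to 10 compute $C_T$ independently on Einstein manifolds. The idea of using factorisation on such manifolds appears in [11,12], where it is carried out for GJMS scalars in $d=4,6,8$ from tabulated heat coefficients. Here the required coefficient is found to all orders.

## 2. The fields and their Rényi entropy

Take $0\le p\le d/2$ and $1\le k\le d/2-1$, and allow also $k=d/2$ when $p=0$. In this range the operator $L=L_{p,k}$ exists on every Riemannian manifold and is formally self-adjoint and conformally covariant, [3]. Put

$$
\beta=d/2-p,\qquad \alpha_l=(d-1)/2-l .
$$

If ${\rm Ric}=(d-1)g$, then up to normalisation, [13,14],

$$
L=\begin{cases}(\beta+k)\prod_{j=0}^{k-1}\big(\delta{\rm d}+\alpha_p^2-(j+\tfrac12)^2\big)&\text{on coclosed forms,}\\[3pt]
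(\beta-k)\prod_{j=0}^{k-1}\big({\rm d}\delta+\alpha_{p-1}^2-(j+\tfrac12)^2\big)&\text{on closed forms.}\end{cases} \tag{3}
$$

The two polynomials have the same constant term, $\prod_{i=-k}^k(\beta+i)$. So (3) defines a differential operator on any manifold, which I call the *model* operator. In the critical case, $k=\beta$, the true operator has the form $\delta Q\,{\rm d}$ for every metric, [3].

The free energy, $\mathcal F$, is the coefficient of the logarithm of the cutoff in $\log Z$. Write $\hat\zeta(L)$ for $\zeta(0)$ with zero modes included, which is the constant term in the expansion of ${\rm Tr}\,e^{-tL^2}$. With $\Delta_l$ the Hodge Laplacian on $l$-forms,

$$
\mathcal F=k\,\hat\zeta(L)\qquad\text{or}\qquad
\mathcal F=k\,\hat\zeta\big(L+({\rm d}\delta)^k\big)+\sum_{i=1}^p(-1)^i(k+i)\,\hat\zeta(\Delta_{p-i}), \tag{4}
$$

for non-critical and critical fields respectively. The ghost powers are those that cancel the gauge-fixing term and leave the usual alternating Jacobians of $\delta{\rm d}$.

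I also carry along the *Maxwell* theory of [1], with operator $\delta{\rm d}$ and any $p$. Its free energy is $\sum_{i=0}^p(-1)^i(i+1)\hat\zeta(\Delta_{p-i})$. For $p=d/2-1$ it is the critical $k=1$ field.

The deformed sphere is $S^d/\mathbb Z_q$, with $\mathbb Z_q$ rotating one plane. As in [1], the free energy is computed for integer $q$ and then continued as a rational function. The universal part of the Rényi entropy of index $n=1/q$ is

$$
\mathfrak S_q=\frac{\mathcal F(1)-q\mathcal F(q)}{q-1}. \tag{5}
$$

## 3. The coexact $\zeta$-function at 0

Let $X$ be a compact $d$-manifold, or the deformed sphere, with Betti numbers $b_l$. Set $n_l=b_l-b_{l-1}+\dots\pm b_0$, and let $B_l=(\delta{\rm d}+\alpha_l^2)^{1/2}$ act on coexact $l$-forms. Define the formal Laurent series

$$
T_l(\tau)=\big(\text{even part of the small-}\tau\text{ expansion of }{\rm Tr}\,e^{-\tau B_l}\big)+n_l\cosh\alpha_l\tau . \tag{6}
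$$

By the Hodge decomposition,

$$
{\rm Tr}\,e^{-tB_l^2}+n_le^{-t\alpha_l^2}=e^{-t\alpha_l^2}\sum_{i\le l}(-1)^{l-i}\,{\rm Tr}\,e^{-t\Delta_i}.
$$

The coefficients of $T_l$ are multiples of these heat coefficients and so, on a manifold, are integrals of local scalars. For $m\ge0$ the Mellin transform takes a term $t^{-m}$ to $(2m)!\,\tau^{-2m}/m!$. Writing $[\tau^m]$ for a Laurent coefficient, it follows that

$$
A_l(\alpha)\equiv[\tau^0]\,\cosh(\alpha\tau)\,T_l(\tau)=\hat\zeta(B_l^2-\alpha^2)+n_l . \tag{7}
$$

Constant factors do not affect $\hat\zeta$. Also, $k\hat\zeta$ of a product of $k$ factors $B_l^2-\alpha^2$ is the sum of the $\hat\zeta$ of the factors, as one sees by expanding in the $\alpha^2$, [15]. Since $n_l+n_{l-1}=b_l$, the three free energies are

$$
\begin{aligned}
\text{non-critical:}\quad&\mathcal F_{p,k}=\sum_{j=0}^{k-1}\big[A_p(j+\tfrac12)+A_{p-1}(j+\tfrac12)\big],\\
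\text{critical:}\quad&\sum_{j=0}^{k-1}A_p(j+\tfrac12)+\sum_{l<p}(-1)^{p-l}A_l(\alpha_l)=\sum_{l=0}^p(-1)^{p-l}\mathcal F_{l,\,d/2-l},\\
\text{Maxwell:}\quad&\sum_{l\le p}(-1)^{p-l}A_l(\alpha_l).
\end{aligned} \tag{8}
$$

The equality in the second line is a telescoping sum, with $\mathcal F_{l,k}$ defined by the first line. These expressions hold for the true operators when ${\rm Ric}=(d-1)g$, and for the model operators on every $X$.

## 4. The degeneracy, from the cone

The coexact spectrum is most easily handled on the cone ${\rm d}r^2+r^2g$ over $X$. Write a $p$-form there as $r^p(u+r^{-1}{\rm d}r\wedge v)$. The Hodge Laplacian acts on the pair $(u,v)$ as, [16],

$$
-\partial_r^2-\frac dr\,\partial_r+\frac{N_p^2-(d-1)^2/4}{r^2},\qquad
N_p^2=\begin{pmatrix}\Delta_p+\alpha_p^2&-2{\rm d}\\-2\delta&\Delta_{p-1}+\alpha_{p-2}^2\end{pmatrix}. \tag{9}
$$

The eigenvalues of $N_p^2$ fall into four groups.

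- Coexact $u$ give those of $B_p^2$.
- Exact $v$ give those of $B_{p-2}^2$.
- Each coexact $(p-1)$-form $\phi$ gives a $2\times2$ block on $u\propto{\rm d}\phi$, $v\propto\phi$, with eigenvalues $(B_{p-1}\pm1)^2$.
- Harmonic $u$ and $v$ give $\alpha_p^2$ and $\alpha_{p-2}^2$.

If $K_p$ is the even part of ${\rm Tr}\,e^{-\tau N_p}$, then

$$
K_p=T_p+2\cosh\tau\;T_{p-1}+T_{p-2}.
$$

The Betti terms in (6) account exactly for the harmonic forms. From now on

$$
s=2\sinh\tfrac\tau2,\qquad c=2\cosh\tfrac\tau2,\qquad Y=(1+y)^2 .
$$

In terms of $K(y)=\sum_p K_py^p$ and $T(y)=\sum_p T_py^p$ the relation is

$$
K(y)=(1+2y\cosh\tau+y^2)\,T(y)=(Y+ys^2)\,T(y). \tag{10}
$$

For the deformed sphere the cone is $(\mathbb C\times\mathbb R^{d-1})/\mathbb Z_q$. The eigenforms of $N_p$ have harmonic homogeneous polynomials as Cartesian components, and the eigenvalue is the degree plus $(d-1)/2$. Polynomials of rotation charge $m$ contribute $e^{-|m|\tau}s^{1-d}$ to the trace.

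The constant forms of charge $0$ are counted by $(1+y^2)(1+y)^{d-1}$, and those of each charge $\pm1$ by $y(1+y)^{d-1}$. Invariance requires the total charge to be a multiple of $q$. Now

$$
\sum_{m\in\mathbb Z}e^{-|qm|\tau}=\coth\tfrac{q\tau}2,\qquad \sum_{m\in\mathbb Z}e^{-|qm\pm1|\tau}=\cosh\tau\coth\tfrac{q\tau}2-\sinh\tau .
$$

Dividing the resulting $K(y)$ by $Y+ys^2$ gives

$$
T(y)=\frac{(1+y)^{d-1}}{s^{d-1}}\coth\frac{q\tau}2-\frac{y\,c\,(1+y)^{d-1}}{s^{d-2}\,(Y+ys^2)} .
$$

At $q=1$ this is the round-sphere series

$$
T^{(d)}(y)=\frac{c\,(1+y)^{d+1}}{s^{d}\,(Y+ys^2)} . \tag{11}
$$

The last term of $T(y)$ is therefore $-yT^{(d-2)}(y)$, and

$$
T_p(\tau;q)=\binom{d-1}p\frac{\coth(q\tau/2)}{s^{d-1}}-T^{(d-2)}_{p-1}(\tau). \tag{12}
$$

## 5. Free energy and Rényi entropy

Both $\alpha_p$ and $\beta$ are unchanged under $(p,d)\to(p-1,d-2)$. Substituting (12) into (8) therefore gives, for each of the three theories,

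$$
\mathcal F(p,d,q)=[\tau^0]\,\Phi(\tau)\coth\frac{q\tau}2\;-\;\mathcal F(p-1,d-2,1). \tag{13}
$$

The last term refers to the same type of field, of the same order, on the round $S^{d-2}$. It is absent for $p=0$. Using $\sum_{j<k}\cosh(j+\frac12)\tau=\sinh(k\tau)/s$, the bulk functions are

$$
\Phi=\begin{cases}\displaystyle s^{-d}\binom dp\sinh k\tau&\text{non-critical,}\\[8pt]
\displaystyle s^{-d}\sum_{l=0}^p(-1)^{p-l}\binom dl\sinh(d/2-l)\tau&\text{critical,}\\[8pt]
\displaystyle s^{1-d}\sum_{l=0}^p(-1)^{p-l}\binom{d-1}l\cosh\alpha_l\tau&\text{Maxwell.}\end{cases} \tag{14}
$$

Let $\mathcal B_{2m}$ be the Bernoulli numbers and put $f_m=2\mathcal B_{2m}\,[\tau^{1-2m}]\Phi/(2m)!$. The first term of (13) is $\sum_{m=0}^{d/2}f_mq^{2m-1}$, and (5) becomes

$$
\mathfrak S_q(p,d)=-\sum_{m=1}^{d/2}f_m\,\frac{q^{2m}-1}{q-1}+\mathcal F(p-1,d-2,1). \tag{15}
$$

The Maxwell field in four dimensions has $f_1=-1/6$ and $f_2=-1/180$. This gives $(q+1)(q^2+31)/180+1/3$, as in [1]. Two four-derivative gauge fields have

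$$
\begin{aligned}
\mathcal F(1,6,q)&=\frac{q^5}{1680}-\frac{q^3}{288}-\frac q6-\frac{14}{45}-\frac{39}{224\,q},\\
\mathcal F(2,8,q)&=-\frac{q^7}{16800}+\frac{7q^3}{1200}+\frac q6+\frac{55}{84}+\frac{147}{800\,q}.
\end{aligned}
$$

All the $q$-dependence enters through

$$
z(\alpha,q)=[\tau^0]\,s^{1-d}\cosh(\alpha\tau)\coth(q\tau/2),
$$

since $A_l(\alpha)$ is $\binom{d-1}lz(\alpha,q)$ plus a constant. The substitution $x=e^\tau-1$ evaluates the residue

$$
\Pi_d(\alpha)\equiv\mathop{\rm Res}_{\tau=0}\frac{\cosh\alpha\tau}{s^{d+1}}=\binom{\alpha+(d-1)/2}{d}=\frac1{d!}\prod_{j=0}^{d/2-1}\big(\alpha^2-(j+\tfrac12)^2\big). \tag{16}
$$

At $q=1$ one has $\partial_q\coth(q\tau/2)=-2\tau/s^2$, so

$$
\partial_qz(\alpha,1)=-2\,\Pi_d(\alpha). \tag{17}
$$

Every $\alpha$ that occurs in (8) with $\binom{d-1}l\ne0$ is a zero of (16). Hence $\mathcal F'(1)=0$ and $\mathfrak S_1=-\mathcal F(1)$ for all the fields considered. For the Maxwell theory this is the extremum property left unproved in [1]. For the Branson–Gover operators it agrees with the derivative stated in [7].

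## 6. The shift and edge modes

The sum in (15) vanishes at $q=-1$. The remaining term is the shift,

$$
\mathfrak S_{-1}(p,d)=\mathcal F(p-1,d-2,1)=-\mathfrak S_1(p-1,d-2).
$$

This is the relation found numerically in [1], with the sign given in its abstract. It holds for every $p$ and every order, and conformal invariance is not needed. It is the ghost edge mode of Donnelly, Michel and Wall, [17]. For the conformal Maxwell field, the first term of (13) is the bulk character that [8] identifies with the hyperbolic result.

The Casimir observation of [1] follows too. Let $d=2p+2$ and apply the spectrum listed after (9) to $S^{d-1}$. There ${\rm Tr}\,e^{-\tau N_l}=\binom dl\,c\,s^{1-d}$. Below top degree the only harmonic form is the constant, which contributes $e^{-p\tau}(1+ye^{-\tau})$ to the generating function. The trace of $e^{-\tau\sqrt{\delta{\rm d}}}$ on coexact $p$-forms is thus

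$$
[y^p]\left(\frac{c\,(1+y)^d}{s^{d-1}(Y+ys^2)}-\frac{e^{-p\tau}}{1+ye^\tau}\right)=2\Phi(\tau)-(-1)^p ,
$$

where I used $c(1+y)/(Y+ys^2)=2\sum_{i\ge0}(-y)^i\cosh(i+\frac12)\tau$. The Casimir energy $E_0$ is $-\frac12$ times the coefficient of $\tau$ in this trace. The coefficient of $1/q$ in $\mathcal F$ is therefore $f_0=2[\tau^1]\Phi=-2E_0$.

## 7. The second derivative

Because $\mathcal F'(1)=0$, the derivative of (5) with respect to $n$ at $n=1$ is $\frac12\mathcal F''(1)$. At $q=1$, $\partial_q^2\coth(q\tau/2)=2\tau^2c/s^3$. An integration by parts in the residue then gives

$$
\partial_q^2z(\alpha,1)=\frac4{d+1}\big(\Pi_d(\alpha)+\alpha\,\Pi_d'(\alpha)\big).
$$

At $\alpha=j+\frac12$, with $0\le j<d/2$, this equals

$$
2(-1)^{d/2-1-j}\,\frac{(2j+1)\,(d/2-1-j)!\,(d/2+j)!}{(d+1)!}=U(j+1)-U(j),
$$

where

$$
U(k)=(-1)^{d/2-k}\,\frac{4k\,(d/2-k)!\,(d/2+k)!}{(d+2)!}. \tag{18}
$$

The sum over $j$ in (8) telescopes. For the critical field one also uses

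$$
\binom dl\,U(d/2-l)=(-1)^l\frac{2(d-2l)}{(d+1)(d+2)} .
$$

The results are

$$
\mathcal F''(1)=\binom dp U(k)\quad\text{(non-critical)},\qquad
\mathcal F''(1)=(-1)^p\,\frac{2(p+1)(d-p)}{(d+1)(d+2)}\quad\text{(critical)}. \tag{19}
$$

It remains to show that these numbers measure $C_T$.

## 8. $C_T$ on a smooth manifold

**Conformal invariance.** By (4), $\mathcal F$ is the integral of a local scalar. For non-critical fields it is conformally invariant by the conformal index theorem, [18].

For critical fields the invariance belongs to the theory of detour torsion, [19], and can be seen as follows. Up to a conformally invariant count of zero modes,

$$
2\mathcal F=2k\,\zeta_L(0)+2\sum_{l<p}(-1)^{p-l}\zeta_{\delta{\rm d},\,l}(0),
$$

with the $\zeta$-functions taken on coexact forms. Under $\dot g=2\omega g$,

$$
\dot L=-(d-2p)\,\omega L,\qquad (\delta{\rm d})^{\textstyle\cdot}=-(d-2l)\,\omega\,\delta{\rm d}+(d-2l-2)\,\delta\,\omega\,{\rm d}.
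$$

For an operator $M$ of order $m$, the variation of $m\,\zeta_M(0)$ is $-{\rm res}(\dot MM^{-1})$, where res is the Wodzicki residue. Therefore

$$
2\dot{\mathcal F}=\sum_{l\le p}(-1)^{p-l}(d-2l)\,{\rm res}\big(\omega\,(\pi_l^{\rm coexact}+\pi_l^{\rm exact})\big).
$$

The two projections add to the identity up to finite rank, and a multiplication operator has no residue. So $\dot{\mathcal F}=0$.

**The Hessian.** The second variation of $\log Z$ about flat space is the two-point function of the energy–momentum tensor. Its logarithmic divergence is fixed by $C_T$, [20]. Thus the flat-space Hessian of $\mathcal F$ is

$$
C_T\int h^{TT}(-\partial^2)^{d/2}h^{TT}
$$

times a constant depending only on $d$. I normalise so that the conformal scalar, with free energy $\mathcal F_S$, has $C_T=d/(d-1)$.

The difference $\mathcal F-\frac{d-1}dC_T\,\mathcal F_S$ then has zero Hessian on flat space. Being local and conformally invariant, it also has zero Hessian on the round sphere.

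**Reduction to Einstein metrics.** Put $G={\rm Ric}-(d-1)g$ and let $W$ be the Weyl tensor. Consider any functional $I=\int P$, where $P$ is a parity-even local scalar, not necessarily homogeneous. Modulo divergences and terms at least cubic in $W$ and $G$,

$$
P\equiv P_0+P_1\,{\rm tr}\,G+\gamma\,|W|^2+(\text{terms bilinear in }G). \tag{20}
$$

To see this, note first that linear terms containing derivatives are divergences. For quadratic terms, argue by induction on the number of derivatives. Reordering derivatives costs only cubic terms and terms with fewer derivatives.

A derivative contracted with an index of $W$ can be moved onto that $W$ by partial integration. The Bianchi identity then turns it into $\nabla G$. This disposes of the mixed terms, because $W$ is traceless. In the remaining terms the derivatives form Laplacians, and the Bianchi identity gives $\nabla^2W$ as a multiple of $W$, plus terms linear in $G$, plus quadratic terms. This proves (20).

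The numbers $P_0$ and $P_1$ are fixed by the value of $I$ on the unit sphere and its derivative with respect to the radius. Next take a transverse traceless perturbation $h$ of Lichnerowicz eigenvalue $2(d-1)+\mu$. The second variation of $I$ is $\|h\|^2H(\mu)$, with $H$ a polynomial. Since $\dot G=\mu h/2$, the terms bilinear in $G$ contribute $O(\mu^2)$. Let $w(\mu)$ be the polynomial belonging to $\int|W|^2$.

If $I$ is scale invariant, then $P_1=P_0/(2(d-1))$. The first two terms of (20) then form the Einstein–Hilbert action, whose Hessian is a non-zero multiple of $\mu$. Hence

$$
H'(0)=\lambda P_0+w'(0)\,\gamma,\qquad\lambda\neq0,
$$

with $\lambda$ depending only on $d$. The Euler density has $H=0$ and $P_0\ne0$, so $w'(0)\neq0$. It follows that $\gamma$ is determined by the functional $I$, whether or not $I$ is scale invariant.

Furthermore, $\gamma$ can be read off from $P$ restricted to Einstein metrics. The Einstein equations are formally integrable and locally solvable, [21]. So the independent jets of $G$ form part of a polynomial coordinate system on the jets of metrics. A scalar vanishing on all local Einstein metrics is therefore a sum of terms each containing $G$, and the reduction above never turns such a term into $|W|^2$.

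On an Einstein metric the Euler density is proportional to

$$
1+\binom{d/2}2\frac{|W|^2}{d(d-1)(d-2)(d-3)}+\dots=1+\frac{|W|^2}{8(d-1)(d-3)}+\dots
$$

I therefore define the linear functional

$$
\mathcal C[I]={\rm Vol}(S^d)\,\big(P_0-8(d-1)(d-3)\,\gamma\big). \tag{21}
$$

It annihilates the Euler number. For scale-invariant $I$ it is a fixed non-zero multiple of $H'(0)$. Applied to the difference of free energies above, this gives

$$
\mathcal C[\mathcal F]=\frac{d-1}{d}\,C_T\;\mathcal C[\mathcal F_S]. \tag{22}
$$

The true and model operators agree on Einstein metrics, so their free energies have the same $\mathcal C$. By (7) and (8), only $\mathcal C[T_l]$ is needed.

## 9. The Weyl-squared term to all orders

Let $a_n$ be the traced local heat coefficients of the $p$-form Laplacian on the cone, with $a_0=\binom{d+1}p$. Separation of variables in (9) gives the heat kernel at $r=1$, traced over $X$, [16],

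$$
x\,e^{-x}\,{\rm Tr}\,I_{N_p}(x)\sim(4\pi t)^{-(d+1)/2}\sum_nt^n\int_Xa_n,\qquad x=\frac1{2t}.
$$

Insert this in the Laplace transform

$$
\int_0^\infty e^{-xs^2/2}\,e^{-x}I_\nu(x)\,dx=\frac{e^{-\nu\tau}}{\sinh\tau}.
$$

Since $d$ is even, the large-$x$ expansion has half-odd powers. These determine the odd powers of $s$ in the transform, and the rest is a series in $s^2$. Multiplying by $\sinh\tau=sc/2$ gives, for every compact $X$,

$$
K_p=\frac c{s^d}\sum_{n\ge0}\frac{s^{2n}}{2^n(d-1)(d-3)\cdots(d+1-2n)}\;\frac1{{\rm Vol}(S^d)}\int_Xa_n . \tag{23}
$$

**The coefficients on a Ricci-flat space.** When $G=0$ the cone is Ricci-flat, with $|{\rm Rm}|^2=r^{-4}|W|^2$. Write its Laplacian on forms as $-\Box+E$, with bundle curvature $\Omega_{ab}$. Then ${\rm tr}\,E={\rm tr}\,\Omega=0$ and $a_1=0$.

Modulo quadratic terms, $E$ is harmonic and $\Omega$ is divergence free. The tensors $\nabla^jE$, $\nabla^j\Omega$ and $\nabla^j{\rm Rm}$ are then traceless in their spacetime indices, with Young diagrams $(j)$, $(j+1,1)$ and $(j+2,2)$. Each of these irreducible modules has one invariant pairing with itself and none with the others.

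So there are just three quadratic invariants at each order. Their coefficients do not depend on the bundle, [22]. I claim that, up to cubic terms,

$$
a_{j+2}=\frac{\Box^j}{j!}\left[\frac{j!^2}{(2j+2)!}\,{\rm tr}\,E^2+\frac{2\,(j+1)!^2}{(2j+4)!}\,{\rm tr}\,\Omega_{ab}\Omega^{ab}+\rho_j\,|{\rm Rm}|^2\,{\rm tr}\,1\right], \tag{24}
$$

for some numbers $\rho_j$.

The first two coefficients can be found in flat space. The Dyson series for $-\Box+V$ multiplies the free diagonal kernel by

$$
1-t\int_0^1e^{t\xi(1-\xi)\Box}\,V\,d\xi
+t^2\!\!\int_{0<\xi<\eta<1}\!\!e^{t[\xi(1-\xi)\Box_1+\eta(1-\eta)\Box_2+2\xi(1-\eta)\partial_1\cdot\partial_2]}\,V_1V_2\,d\xi\,d\eta+\dots
$$

For harmonic $V$ the last exponent is $t\xi(1-\eta)\Box$, acting on $V^2$. The integral of $\xi^j(1-\eta)^j$ is $j!^2/(2j+2)!$, which is the first coefficient.

For the second, take an abelian potential with a single component $f$, harmonic and independent of the corresponding coordinate. At momentum $\kappa$ in that direction, $V=2\kappa f+f^2$, and the Gaussian average of $\kappa^2$ is $1/(2t)$. The terms quadratic in $f$ are

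$$
t\sum_j\frac{(t\Box)^j}{j!}\left[\frac{2\,j!^2}{(2j+2)!}-\frac{j!^2}{(2j+1)!}\right]f^2
=-2t^2\sum_j\frac{(t\Box)^j}{j!}\,\frac{(j+1)!^2}{(2j+4)!}\,\Box f^2 .
$$

Since $\Omega_{ab}\Omega^{ab}=-\Box f^2$, this establishes (24). The $\rho_j$ will be fixed by the Gauss–Bonnet theorem.

**Summation.** On $p$-forms in $d+1$ Ricci-flat dimensions the traces are, [22,23],

$$
{\rm tr}\,E^2=\binom{d-3}{p-2}|{\rm Rm}|^2,\qquad {\rm tr}\,\Omega_{ab}\Omega^{ab}=-\binom{d-1}{p-1}|{\rm Rm}|^2 .
$$

At $r=1$, modulo divergences on $X$,

$$
\Box^j\big(r^{-4}|W|^2\big)\equiv(-2)^j(j+1)!\,(d-5)(d-7)\cdots(d-3-2j)\,|W|^2 .
$$

This product cancels against the denominator in (23), leaving just the factor $(d-1)(d-3)$ that appears in (21). Hence

$$
\mathcal C[K(y)]=\frac{c\,(1+y)^{d-3}}{s^d}\left\{Y^2-2s^4\sum_j(j+1)(-s^2)^j\left[\frac{j!^2}{(2j+2)!}\,y^2-\frac{2(j+1)!^2}{(2j+4)!}\,yY+\rho_jY^2\right]\right\}.
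$$

The series $\tau^2=2\sum_{m\ge1}(-1)^{m-1}(m-1)!^2s^{2m}/(2m)!$ and its derivative give

$$
\sum_j(j+1)(-s^2)^j\frac{j!^2}{(2j+2)!}=\frac\tau{sc},\qquad
\sum_j(j+1)(-s^2)^j\frac{(j+1)!^2}{(2j+4)!}=\frac1{s^4}\Big(\frac{\tau^2}2-\frac{\tau s}c\Big).
$$

With $\Psi=c\,\big(1-2s^4\sum_j(j+1)(-s^2)^j\rho_j\big)$, therefore,

$$
\mathcal C[K(y)]=\frac{(1+y)^{d-3}}{s^d}\Big[Y^2\Psi+2yY(c\tau^2-2\tau s)-2y^2\tau s^3\Big]. \tag{25}
$$

There are no coexact forms of degree $l\ge d$. By (6), $T_l$ is then proportional to the Euler number, and $\mathcal C[T_l]=0$. So $\mathcal C[T(y)]$ is a polynomial in $y$. By (10), the expression (25) must vanish at $y=-e^\tau$, where $Y=-ys^2$. This forces

$$
\Psi=\frac{2c\,\tau^2}{s^2}-\frac{2\tau}s .
$$

As a check, $\Psi/c=1-s^4/90+s^6/280-\dots$. The constant is 1 and there is no $s^2$ term, as the definition of $\Psi$ requires. The next terms give $\rho_0=1/180$ and $\rho_1=1/1120$, which agree with Gilkey's coefficients, [22].

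The square bracket in (25) now factorises as $(Y+ys^2)(Y\Psi-2y\tau s)$. Dividing by the first factor,

$$
\mathcal C[T_l]=\binom{d-1}l\left(\frac{2c\,\tau^2}{s^{d+2}}-\frac{2\tau}{s^{d+1}}\right)-\binom{d-3}{l-1}\frac{2\tau}{s^{d-1}} . \tag{26}
$$

Together with (11) and (21), this gives the $|W|^2$ term of every integrated heat coefficient of the Hodge Laplacian on an even-dimensional Einstein space.

## 10. The central charge

The large bracket in (26) is exactly $(\partial_q^2+\partial_q)$ of $s^{1-d}\coth(q\tau/2)$ at $q=1$. From (7), (16) and (17), for *any* $\alpha$,

$$
\mathcal C[A_l(\alpha)]=\partial_q^2A_l(\alpha)\Big|_{q=1}-2\binom{d-1}l\Pi_d(\alpha)-2\binom{d-3}{l-1}\Pi_{d-2}(\alpha). \tag{27}
$$

The left side is computed on smooth manifolds. The first term on the right is computed on the deformed sphere.

For the conformal fields in (8), $\alpha$ is one of $\frac12,\frac32,\dots,\frac{d-1}2$, so $\Pi_d(\alpha)=0$. Also $\Pi_{d-2}(\alpha)=0$ unless $\alpha=(d-1)/2$. In the range of section 2 that value occurs only with $l=0$, where the binomial coefficient vanishes. Thus $\mathcal C[\mathcal F]=\mathcal F''(1)$. In particular $\mathcal C[\mathcal F_S]=U(1)\ne0$, and (22) becomes

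$$
C_T=\frac d{d-1}\,\frac{\mathcal F''(1)}{U(1)} .
$$

This is Perlmutter's relation, now derived for every Branson–Gover field. Substituting (18) and (19) gives (1) and (2).

The first few gauge-field values are as follows.

| | $p=0$ | $p=1$ | $p=2$ | $p=3$ | $p=4$ |
|---|---|---|---|---|---|
| $d=4$ | $-32/3$ | $16$ | | | |
| $d=6$ | $54$ | $-90$ | $108$ | | |
| $d=8$ | $-256$ | $448$ | $-576$ | $640$ | |
| $d=10$ | $3500/3$ | $-2100$ | $2800$ | $-9800/3$ | $3500$ |

The diagonal is the sequence computed in [1]. The line beneath it is

$$
-\frac{2m(m+1)(m+3)\,(2m)!}{(m+2)\,m!^2},\qquad m=p+1,
$$

which was obtained in [4] by Wick contraction. The entry $2800$, for the six-derivative two-form in ten dimensions, is the first one outside the known lines.

## 11. Comments

Osborn and Stergiou noted that their non-gauge, second-order value does not reduce to the gauge value at $d=2p+2$. The second line of (8) accounts for the difference. The gauge value (1) is the alternating sum of (2) over the pairs $(l,\,d/2-l)$ with $l\le p$. For example, in four dimensions $16=16/3+32/3$.

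Equation (27) also shows where the conical method stops. If the product (3) is continued to $k=d/2$ with $1\le p\le d/2$, the free energy is still stationary at $q=1$. The last term of (27) no longer vanishes, however, so $\mathcal F''(1)\neq\mathcal C[\mathcal F]$. Stationarity alone therefore does not guarantee that the second derivative gives the smooth anomaly coefficient.

The calculation is confined to even dimensions and to terms quadratic in $W$. The three-point coefficients of the energy–momentum tensor would need the cubic terms in (24), which I have not computed.
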